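\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\K{\mathbb K}
\def\E{\mathbf E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cZ{\mathcal Z}
\def\fra{\mathfrak a}\def\frg{\mathfrak g}\def\frk{\mathfrak k}
\def\frn{\mathfrak n}\def\fru{\mathfrak u}
\def\la{\langle}\def\ra{\rangle}\def\wt{\widetilde}
\def\kappa{\varkappa}\def\epsilon{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\Ad{\operatorname{Ad}}\def\sh{\operatorname{sh}}
\def\Re{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large Hua type beta-integrals on flag spaces:

\vspace{7pt}

a classification}
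\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small To a set of Weyl chambers of a real semisimple group we attach an
integral over the flag space, built from the corresponding Iwasawa
projections. We find all sets for which it is a product of Gamma-functions,
and we evaluate it. We also show that a beta-integral of Gram determinants
of columns of a triangular matrix of size $n$ has at most $n(n-1)/2$ free
exponents, and we describe all cases of equality. Neretin's integral is one
of them.}

\section{Formulas}

\punct{Beta-integrals over triangular matrices.}
Fix $\K\in\{\R,\C,\HH\}$ and put $\kappa=\dim_\R\K$. Let $\cZ_n(\K)$ be the
group of upper unitriangular $n\times n$ matrices, with the Lebesgue measure
$dZ$. For $I\subset[n]:=\{1,\dots,n\}$ let $Z_I$ be the matrix formed by the
columns of $Z$ with numbers in $I$, and set
$$
S_I(Z):=\det(Z_I^*Z_I)
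$$
(over $\HH$ we use the Dieudonn\'e determinant). For the initial segments
$I=[q]$, $0\le q\le n$, we have $S_I=1$.

A {\it family} is a collection $\cF$ of subsets of $[n]$ containing all
$n+1$ initial segments. Let $\cF^\circ$ consist of its other members.
Consider
$$
\Phi_\cF(\lambda):=\int_{\cZ_n(\K)}\prod_{I\in\cF^\circ}S_I(Z)^{-\lambda_I}\,dZ,
\qquad\lambda_I\in\C .
$$
We call $\cF$ {\it complete} if for any $i<j$ some member contains $j$ but
not $i$. If this fails for a pair $i<j$, then adding a multiple of the $i$-th
column to the $j$-th preserves the integrand, and the integral always
diverges. For a complete family it converges when all $\Re\lambda_I$ are
large (Lemma \ref{l:main}).

An integral is a {\it $\Gamma$-product} if on its domain of absolute
convergence it equals a finite product
$e^{l_0}\prod_k\Gamma(l_k)^{\pm1}$, where the $l_k$ are arbitrary complex
affine functions of the parameters.

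The {\it traces} of $\cF$ on $T\subset[n]$ are the sets $I\cap T$,
$I\in\cF$. One says that $\cF$ {\it shatters} $T$ if every subset of $T$ is
a trace.

\begin{theorem}\label{th:1}
Let $\cF$ be a complete family.

{\rm a)} If $\Phi_\cF$ is a $\Gamma$-product, then $\cF$ shatters no triple,
and $|\cF^\circ|\le n(n-1)/2$.

{\rm b)} Conversely, let $\cF$ shatter no triple, and let
$|\cF^\circ|=n(n-1)/2$. Then on each triple exactly one trace is missing.
Let $t_{ij}$ be the number of $k\ne i,j$ such that the trace missing on
$\{i,j,k\}$ is $\{i,j\}$ or $\{k\}$. For $i<j$ put
$$
\nu_{ij}:=-\frac\kappa2\,t_{ij}+\sum_{I\in\cF:\ j\in I,\ i\notin I}\lambda_I .
$$
Then
\begin{equation}\label{eq:A}
\Phi_\cF(\lambda)=\pi^{\kappa n(n-1)/4}\prod_{1\le i<j\le n}
\frac{\Gamma(\nu_{ij}-\kappa/2)}{\Gamma(\nu_{ij})},
\end{equation}
and the exact domain of absolute convergence is $\Re\nu_{ij}>\kappa/2$.
\end{theorem}

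{\sc Remark.} Neretin \cite{Ner} integrates powers of
$s_{pq}(Z)=\det([Z]_{pq}[Z]_{pq}^*)$, where $[Z]_{pq}$ is the upper left
$p\times q$ corner. The formula for complementary minors, applied to
$[Z]_{qq}[Z]_{qq}^*$, gives $s_{pq}(Z)=S_{\{p+1,\dots,q\}}(Z^{-1})$. So his
Theorem 1.1 is the case where $\cF$ consists of all intervals and
$t_{ij}=j-i-1$.\footnote{In \cite{Ner} the factor $\kappa$ is dropped from
the power of $\pi$ and from the convergence condition.}
For another example, let $n=4$ and
$\cF^\circ=\{3,13,14,23,34,134\}$, where we omit the inner braces. Then
$t_{13}=t_{24}=2$ and the other $t_{ij}$ vanish.\hfill$\boxtimes$

\punct{Beta-integrals for semisimple groups.}
Let $G=KAN$ be a connected real semisimple Lie group with finite center, and
$\theta$ its Cartan involution. Put $\la X,Y\ra=-B(X,\theta Y)$, where $B$
is a positive multiple of the Killing form, and identify $\fra^*$ with
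$\fra$. Let $\Sigma$ be the system of restricted roots, $R\subset\Sigma$ the
system of indivisible roots, and $W$ the Weyl group. We identify $w\in W$
with the chamber $w\fra^+$. For $\sigma\in\Sigma^+$ put
$\epsilon_\sigma(w)=1$ if $\sigma$ is negative on $w$, and
$\epsilon_\sigma(w)=0$ otherwise. Each chamber has its own Iwasawa
decomposition,
$$
g\in k_w(g)\,e^{H_w(g)}N_w,\qquad
k_w(g)\in K,\quad H_w(g)\in\fra,\quad N_w:=wNw^{-1}.
$$

For $\beta\in R^+$ put $p_\beta=\dim\frg_\beta$, $q_\beta=\dim\frg_{2\beta}$,
$U_\beta=\exp(\frg_\beta+\frg_{2\beta})$. We use the standard rank one
formula (\cite{Hel}, Theorem IX.3.8): there are Euclidean norms on
$\frg_\beta$ and $\frg_{2\beta}$ such that for $x=\exp(X+Y)\in U_\beta$
\begin{equation}\label{eq:rank1}
x\in K\,e^{-\ell(x)\beta/|\beta|^2}\,\theta(U_\beta),
\qquad e^{2\ell(x)}=(1+\|X\|^2)^2+\|Y\|^2 .
\end{equation}
These norms fix the Haar measures on $U_\beta$ and $N$ as Lebesgue measures
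in exponential coordinates.

Let $D\subset W$. Since $H_1=0$ on $N$, we may assume $1\in D$. Consider
$$
\Phi_D(\mu):=\int_N\prod_{w\in D}e^{-\la\mu_w,H_w(z)\ra}\,dz,
\qquad\mu_w\in\fra_\C .
$$
We call $D$ {\it complete} if each $\beta\in R^+$ is negative on some
$w\in D$. Otherwise the integrand is right invariant under some $U_\beta$,
and the integral diverges.

Take a plane in $\fra$ containing exactly $m\ge3$ roots of $R^+$, so
$m\in\{3,4,6\}$. Their walls cut it into $2m$ sectors. Each chamber projects
orthogonally into one sector. We call $D$ {\it admissible} if for every such
plane the projection of $D$ lies in $m+1$ consecutive sectors.

We call $D$ {\it connected} if any two of its chambers are joined by a
gallery (a sequence of adjacent chambers) in $D$. Let $D$ be complete,
connected and admissible. For each $\gamma\in R^+$ choose adjacent chambers
$u_\gamma$, $s_\gamma u_\gamma\in D$ with $\gamma$ positive on $u_\gamma$,
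and put
\begin{equation}\label{eq:nu}
\delta_\beta:=\sum_{\gamma\in R^+}\epsilon_\beta(u_\gamma)
(p_\gamma+2q_\gamma)\frac{\la\gamma,\beta\ra}{|\beta|^2},\qquad
\nu_\beta:=-\delta_\beta-\sum_{w\in D}\epsilon_\beta(w)
\frac{\la\mu_w,\beta\ra}{|\beta|^2}.
\end{equation}
By Lemma \ref{l:wall} the choice of $u_\gamma$ does not matter.

\begin{theorem}\label{th:2}
Let $D\ni1$ be complete. Then $\Phi_D$ is a $\Gamma$-product if and only if
$D$ is admissible. In this case $D$ lies in a connected admissible set
$\wt D$. Define $\nu_\beta$ by {\rm(\ref{eq:nu})} for $\wt D$, with $\mu_w=0$
outside $D$. Then
\begin{equation}\label{eq:G}
\Phi_D(\mu)=\prod_{\beta\in R^+}\pi^{(p_\beta+q_\beta)/2}\,
\frac{\Gamma\bigl((\nu_\beta-q_\beta)/2\bigr)\,
\Gamma(\nu_\beta-q_\beta-p_\beta/2)}
{\Gamma(\nu_\beta/2)\,\Gamma(\nu_\beta-q_\beta)},
\end{equation}
and the exact domain of absolute convergence is
$\Re\nu_\beta>q_\beta+p_\beta/2$.
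\end{theorem}

The evaluations (\ref{eq:A}) and (\ref{eq:G}) come from a separation of
variables.

\begin{theorem}\label{th:3}
Let $D\ni1$ be complete, connected and admissible. There is a diffeomorphism
$z\mapsto(\zeta_\beta)$ of $N$ onto $\prod_{\beta\in R^+}U_\beta$ such that
for all $w\in D$
\begin{equation}\label{eq:sep}
H_w(z)=-\sum_{\beta\in R^+}\epsilon_\beta(w)\,\ell(\zeta_\beta)
\frac{\beta}{|\beta|^2},\qquad
dz=\prod_{\beta\in R^+}e^{\delta_\beta\ell(\zeta_\beta)}\,d\zeta_\beta .
\end{equation}
\end{theorem}

\punct{Comparison with known integrals.}
For $D=\{1,w_0\}$, where $w_0$ is the longest element, (\ref{eq:G}) is the
Gindikin--Karpelevich formula \cite{GK}. Neretin's integral \cite{Ner}
refines it for $\mathrm{SL}(n,\K)$; see \cite{Ner-over} for its place among
the integrals of Hua. For a complex group and a minimal gallery $D$, the
coordinates of Theorem \ref{th:3} are those of Lu \cite{Lu}, who also refers
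to work of Soibelman and Pickrell. Our proof of Theorem \ref{th:3} uses the
same reduction to rank one. The additional point is that the gallery may
turn back and branch. The converse parts of Theorems \ref{th:1} and
\ref{th:2}, which make the list exhaustive, appear to have no counterpart in
the literature.

Two special kinds of families from Theorem \ref{th:1}b are known in other
settings. Rhombus tilings, which encode minimal galleries, are used by Kenyon
and Pemantle \cite{KP} to parametrize matrices by minors. Regular vines give
independent partial correlations of random correlation matrices \cite{BC},
\cite{LKJ}. The above example with $n=4$ is of neither kind.

Admissible subsets of the symmetric group are the peak-pit Condorcet domains
of voting theory. For them Lemma \ref{l:conn} below is a theorem of Li
\cite{Li}. Gao and Peng \cite{GP} study connected and peak-pit domains in all
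finite Coxeter groups. We claim no novelty for that lemma and prove it for
completeness.

Theorem \ref{th:2} covers all sets of chambers, but Theorem \ref{th:1} leaves
one question open. Every complete subfamily of a family from part b) gives a
$\Gamma$-product. Among unions of full chains there are no other
$\Gamma$-products (Subsection \ref{ss:A}). We do not know whether this holds
for all families with $|\cF^\circ|<n(n-1)/2$. For such families the absence
of shattered triples is not sufficient (Subsection \ref{ss:ex}).

\section{Calculations}

\punct{The main lemma.}
Fix chambers $w_1,\dots,w_M$ and nonzero vectors $\eta_a$, where $\eta_a$
lies on an edge (extreme ray) of the closed chamber $w_a$. Assume that each
$\sigma\in\Sigma^+$ is negative on some $\eta_a$. Put
$$
f_\lambda(z)=\sum_a\lambda_a\la\eta_a,H_{w_a}(z)\ra,\qquad
\Phi(\lambda)=\int_Ne^{-f_\lambda(z)}\,dz .
$$

\begin{lemma}\label{l:main}
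The integral converges when all $\Re\lambda_a$ are large. It is not a
$\Gamma$-product if there are roots $\alpha$, $\beta$,
$\gamma=\alpha+\beta\in R^+$, chambers $v_1,\dots,v_6$ and vectors
$\xi_1,\dots,\xi_6\in\fra$ such that

{\rm(i)} the pairs $(\la\alpha,\xi_i\ra,\la\beta,\xi_i\ra)$ are, in this
order,
$$(1,0),\quad(0,1),\quad(-1,1),\quad(-1,0),\quad(0,-1),\quad(1,-1);$$

{\rm(ii)} each of $\alpha,\beta,\gamma$ either vanishes on $\xi_i$ or has the
same sign on $\xi_i$ and $v_i$;

{\rm(iii)} each function $\la\xi_i,H_{v_i}\ra$ on $N$ equals $f_\lambda$ for
some real $\lambda$.
\end{lemma}

The proof compares Laplace's method with Stirling's formula. It occupies the
next two subsections.

\punct{Taylor coefficients of $H_w$.}

\begin{lemma}
Let $\xi\in\fra$, $w\in W$, $\epsilon_\sigma=\epsilon_\sigma(w)$. For
$X=\sum_{\sigma\in\Sigma^+}X_\sigma\in\frn$,
\begin{equation}\label{eq:T2}
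\la\xi,H_w(e^X)\ra=-\frac12\sum_{\sigma\in\Sigma^+}
\epsilon_\sigma\la\sigma,\xi\ra|X_\sigma|^2+O(|X|^3).
\end{equation}
If $\alpha,\beta,\gamma=\alpha+\beta\in R^+$ and $X\in\frg_\alpha$,
$Y\in\frg_\beta$, $Z\in\frg_\gamma$, then
\begin{equation}\label{eq:T3}
\partial_r\partial_s\partial_t
\la\xi,H_w(e^{rZ}e^{sX}e^{tY})\ra\Big|_{0}=
\epsilon_\beta\,\la\epsilon_\alpha\alpha-\epsilon_\gamma\gamma,\xi\ra\,
\la[X,Y],Z\ra .
\end{equation}
\end{lemma}

{\sc Proof.} Let $\Pi$ be the projection onto $\frk$ along $\fra+\frn_w$.
For $\sigma\in\Sigma^+$,
$$
\Pi X_\sigma=\epsilon_\sigma(X_\sigma+\theta X_\sigma),\qquad
[\Pi X_\sigma,\xi]=-\epsilon_\sigma\la\sigma,\xi\ra(X_\sigma-\theta X_\sigma).
$$
Let $X\in\frg$ and $k=k_w(g)$. We have $e^{sX}k=k\exp(s\Ad(k^{-1})X)$, and
$\fra$ is orthogonal to $\frk+\frn_w$. Hence at $s=0$
$$
\partial_s\la\xi,H_w(e^{sX}g)\ra=\la\Ad(k)\xi,X\ra,\qquad
\partial_sk_w(e^{sX}g)=k\cdot\Pi(\Ad(k^{-1})X).
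$$
For $X\in\frn$, the first two derivatives of $\la\xi,H_w(e^{sX})\ra$ at $0$
are therefore $0$ and $\la[\Pi X,\xi],X\ra$. This gives (\ref{eq:T2}).

Next, put $k_t=k_w(e^{tY})$. Differentiation in $r$ and $s$ at $r=s=0$ gives
$$\bigl\la\Ad(k_t)[\Pi(\Ad(k_t^{-1})X),\xi],\,Z\bigr\ra .$$
Its derivative at $t=0$ is
$$
\bigl\la[\Pi Y,[\Pi X,\xi]]+[\Pi[X,\Pi Y],\xi],\,Z\bigr\ra .
$$
The $\frg_\gamma$-components of the two summands are
$\epsilon_\alpha\epsilon_\beta\la\alpha,\xi\ra[X,Y]$ and
$-\epsilon_\beta\epsilon_\gamma\la\gamma,\xi\ra[X,Y]$.\hfill$\square$

\punct{Proof of Lemma \ref{l:main}.}

{\it Step 1. Growth of $f_\lambda$.}
Let $\fru_a=\sum_{\la\sigma,\eta_a\ra>0}\frg_\sigma$, and let
$\omega_a\in\Lambda\frg$ be a unit vector spanning the top exterior power of
$\fru_a$. It is fixed by $N_{w_a}$. Its weight is invariant under the
stabilizer of $\eta_a$ in $W$, so it equals $c_a\eta_a$, and clearly $c_a>0$.
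Thus
$$|g\omega_a|=\exp\bigl(c_a\la\eta_a,H_{w_a}(g)\ra\bigr).$$

Let $X\in\frn$. The component of $e^X\omega_a$ of weight $c_a\eta_a$ is
$\omega_a$. The component of weight $c_a\eta_a+\sigma$ is $X_\sigma\omega_a$
plus a polynomial without constant term in the $X_\tau$ with $\tau$ of
smaller height. If $\la\sigma,\eta_a\ra<0$, then the map
$X_\sigma\mapsto X_\sigma\omega_a$ is injective, because a highest vector of
a finite-dimensional $\mathfrak{sl}_2$-module has nonnegative weight.

The weight spaces are orthogonal, so $|e^X\omega_a|\ge1$. Induction on the
height shows that equality holds for all $a$ only at $X=0$, and that
$1+|X|\le C\max_a|e^X\omega_a|^C$ for some $C$. This proves the convergence.
It also shows that for positive $\lambda$ the function $f_\lambda(e^X)$ is
positive outside $0$ and is at least $c\log(1+|X|)-c'$ with $c>0$.

\smallskip

{\it Step 2. Two asymptotic expansions.}
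Let $f_{\lambda,d}$ be the term of degree $d$ in the Taylor series of
$f_\lambda(e^X)$. By (\ref{eq:T2}),
$f_{\lambda,2}=\frac12\sum b_\sigma(\lambda)|X_\sigma|^2$, where the linear
forms $b_\sigma$ are positive for positive $\lambda$. Fix such a $\lambda$
and let $t\to\infty$ along a ray in the open right half-plane. By Step 1,
Laplace's method applies:
$$
\Phi(t\lambda)=\frac{C(\lambda)}{t^{\dim N/2}}
\Bigl(1+\frac{Q(\lambda)}t+O(t^{-2})\Bigr),\qquad
Q(\lambda)=\frac12\E f_{\lambda,3}^2-\E f_{\lambda,4}.
$$
Here $C(\lambda)>0$, and $\E$ is the mean for the centered Gaussian measure
on $\frn$ with variance $1/b_\sigma(\lambda)$ on $\frg_\sigma$. The means
$\E f_{\lambda,3}^2$ and $\E f_{\lambda,4}$ are forms of degrees $3$ and $2$
in these variances, with coefficients polynomial in $\lambda$. In particular,
$Q$ is rational.

Suppose that $\Phi=e^{l_0}\prod\Gamma(l_k)^{\pm1}$. We may assume that the
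linear parts $l_k'$ of the $l_k$, $k\ge1$, are nonzero. Take a positive
$\lambda$ with all $l'_k(\lambda)\ne0$, and a ray on which no
$tl'_k(\lambda)$ is a negative real number. Stirling's formula gives
$$
\log\Gamma(x+b)=\bigl(x+b-\tfrac12\bigr)\log x-x+\tfrac12\log2\pi
+\frac{b^2-b+1/6}{2x}+O(x^{-2}).
$$
Comparing the coefficients of $1/t$ in $\log\Phi(t\lambda)$, we obtain an
identity of rational functions
\begin{equation}\label{eq:simple}
Q(\lambda)=\sum\nolimits_k\frac{C_k}{l'_k(\lambda)},\qquad C_k\in\C .
\end{equation}

{\it Step 3. A triple pole.}
By (iii) there is a real $\lambda^*$ with
$f_{\lambda^*}=\sum_i(-1)^i\la\xi_i,H_{v_i}\ra$. By (ii),
$$
\epsilon_\sigma(v_i)\la\sigma,\xi_i\ra=\min(0,\la\sigma,\xi_i\ra),
\qquad\sigma=\alpha,\beta,\gamma .
$$
This number is $-1$ for $i=3,4$ if $\sigma=\alpha$, for $i=5,6$ if
$\sigma=\beta$, and for $i=4,5$ if $\sigma=\gamma$. Otherwise it is $0$.
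Hence $b_\alpha$, $b_\beta$, $b_\gamma$ vanish at $\lambda^*$. So the kernel
$\frn_0$ of the form $f_{\lambda^*,2}$ contains $\frg_\alpha$, $\frg_\beta$
and $\frg_\gamma$.

Since $\epsilon_\beta(v_3)=0$ and $\epsilon_\beta(v_5)=1$, only $i=5$
contributes to (\ref{eq:T3}), and
$$
\partial_r\partial_s\partial_tf_{\lambda^*}(e^{rZ}e^{sX}e^{tY})\big|_0
=-\la[X,Y],Z\ra .
$$
This is nonzero for suitable $X,Y,Z$. Indeed, by $\mathfrak{sl}_2$-theory the
map $\operatorname{ad}X:\frg_\beta\to\frg_\gamma$ is injective or surjective
for $X\ne0$. Now $\log(e^{rZ}e^{sX}e^{tY})$ differs from
$rZ+sX+tY\in\frn_0$ by terms of order at least two. The value of
$f_{\lambda^*,2}$ on it therefore has order at least four. It follows that
$f_{\lambda^*,3}$ does not vanish identically on $\frn_0$.

Keep $\lambda$ as in Step 2 and consider $\lambda^*+\tau\lambda$ as
$\tau\to0$. The ratio $\tau/b_\sigma(\lambda^*+\tau\lambda)$ tends to
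$1/b_\sigma(\lambda)>0$ if $\frg_\sigma\subset\frn_0$, and to $0$ otherwise.
Therefore
$$
\lim_{\tau\to0}\tau^3Q(\lambda^*+\tau\lambda)=\frac12\E_0f_{\lambda^*,3}^2>0,
$$
where $\E_0$ is the mean for a nondegenerate Gaussian measure on $\frn_0$.
But (\ref{eq:simple}) gives $Q(\lambda^*+\tau\lambda)=O(1/\tau)$. This is a
contradiction.\hfill$\square$

\punct{Several remarks on admissible sets.}
Below, a `plane' contains $m\ge3$ roots of $R^+$, and its `lines' are the $m$
walls of these roots. Note that an arc of $m+1$ consecutive sectors crosses
each line exactly once.

\begin{lemma}\label{l:wall}
Let $u,s_\beta u$ and $v,s_\beta v$ be two pairs of adjacent chambers of an
admissible set, with $\beta$ positive on $u$ and $v$. Then every root
separating $u$ from $v$ is orthogonal to $\beta$.
\end{lemma}

{\sc Proof.} Otherwise this root and $\beta$ span a plane with $m\ge3$. Both
pairs project to the unique crossing of the line $\beta^\perp$ in an arc of
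$m+1$ sectors. So $u$ and $v$ project to one sector, and no root of the plane
separates them.\hfill$\square$

\begin{lemma}\label{l:conn}
A maximal admissible set $D$ is connected.
\end{lemma}

{\sc Proof.} Let $u,v,w\in D$, and let $P\subset R$ consist of the roots that
are positive on at least two of these chambers. Then $R=P\sqcup(-P)$. In any
plane the three projections lie in an arc of $m+1$ sectors, and $P$ cuts out
the positive system of the middle one. Hence $\alpha,\beta\in P$ and
$\alpha+\beta\in R$ imply $\alpha+\beta\in P$. Such a set is the positive
system of a chamber (\cite{Bou}, VI.1.7), which we call the median of
$u,v,w$. In every plane the median has the same projection as one of $u,v,w$.
By maximality it belongs to $D$.

Suppose that $u,v$ lie in different components of $D$, at the least possible
distance. For $w\in D$ the median of $u,v,w$ lies on a minimal gallery from
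$u$ to $v$, so it equals $u$ or $v$. Let $u'$ be the neighbor of $u$ on a
minimal gallery to $v$. By the choice of $u,v$ we have $u'\notin D$.

Consider any plane. If $u,v$ project to opposite sectors, then the median of
$u,v,w$ has the same projection as $w$. So $D$ occupies only these two
sectors, and together with any third sector they fit in an arc of $m+1$
sectors. If the projections of $u,v$ are not opposite, then $u'$ projects
into the short arc between them. This short arc is contained in every arc of
$m+1$ sectors that contains its ends. Thus $D\cup\{u'\}$ is admissible, a
contradiction.\hfill$\square$

\begin{lemma}\label{l:hex}
If $D$ is not admissible, then there are roots
$\alpha,\beta,\alpha+\beta\in R^+$, chambers $v_i\in D$ and vectors $\xi_i$
satisfying conditions {\rm(i), (ii)} of Lemma {\rm\ref{l:main}}.
\end{lemma}

{\sc Proof.} Take a plane where admissibility fails. Call a {\it gap} the set
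of rays of its lines lying between two successive occupied sectors. All gaps
have fewer than $m$ rays, so a gap contains at most one ray of each line.

Pass to a minimal set of occupied sectors for which all gaps still have fewer
than $m$ rays. It has $k\ge3$ gaps, and any two neighboring gaps together
have at least $m$ rays. Summing, we get $km\le4m$. Thus either $k=3$, or
$k=4$ and the sectors form two opposite pairs.

The lines missed by a gap form a nonempty arc in the cyclic order of the
lines. For $k=3$ each line meets exactly two gaps, so the three arcs
partition the set of lines. For $k=4$ we get a partition into two arcs, and
we refine it to a partition into three.

We claim that one can pick a line from each arc so that the three roots, with
suitable signs, have zero sum. For $m=3$ this is obvious. For $m=4,6$ short
and long roots alternate, and a long root together with its two neighbors is
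a suitable triple. This settles the arc sizes $(1,1,2)$ and $(1,1,4)$. For
the sizes $(1,2,3)$ and $(2,2,2)$ take the three roots of the same length as
a root in a smallest arc.

Write the chosen roots as $\alpha,\beta,\alpha+\beta\in R^+$. Their lines
divide the plane into six angles. The six rays carry the vectors $\xi_i$ of
the plane defined by (i). Each gap misses one of the three lines, so it
contains at most two of the six rays. Hence each of these rays bounds an
angle containing the projection of some $v_i\in D$. This is
(ii).\hfill$\square$

\punct{Proof of Theorem \ref{th:3}.}

{\it Step 1. One wall.}
Let $u$ and $u'=s_\beta u$ be adjacent, with $\beta\in R^+$ positive on $u$.
Put $V=N_u\cap N_{u'}$. Then $N_u=U_\beta\ltimes V$ and
$N_{u'}=\theta(U_\beta)\ltimes V$. Define a smooth map
$\zeta=\zeta_{u,\beta}:G\to U_\beta$ by $g\in K\zeta(g)e^{H_u(g)}V$.
By (\ref{eq:rank1}),
\begin{equation}\label{eq:cross}
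H_{u'}(g)=H_u(g)-\ell(\zeta(g))\,\beta/|\beta|^2 .
\end{equation}
For $y\in V$ and $x\in U_\beta$ the definition gives
\begin{equation}\label{eq:equi}
\zeta(gy)=\zeta(g),\qquad
\zeta(gx)=\zeta(g)\cdot e^{H_u(g)}xe^{-H_u(g)} .
\end{equation}

{\it Step 2. Repeated crossings.}
Applying (\ref{eq:cross}) along a minimal gallery, we see that $H_u-H_v$
always lies in the span of the roots separating $u$ from $v$. In the setting
of Lemma \ref{l:wall} the same roots separate $s_\beta u$ from $s_\beta v$,
and all of them are orthogonal to $\beta$. Therefore the function
$$\ell(\zeta_{u,\beta})=\la\beta,H_u-H_{s_\beta u}\ra$$
is the same for all crossings of the wall $\beta^\perp$ inside $D$.

Sum (\ref{eq:cross}) along a gallery in $D$ from $1$ to $w$. Crossings of one
wall in opposite directions cancel. This gives the first formula in
(\ref{eq:sep}) with $\zeta_\beta=\zeta_{u_\beta,\beta}$, for any choice of
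the chambers $u_\beta$.

\smallskip

{\it Step 3. The Jacobian.}
Take a gallery in $D$ that starts at $1$ and visits all of $D$, with
repetitions allowed. Number the roots of $R^+$ as $\beta_1,\dots,\beta_r$ in
the order in which their walls are first crossed. Let $u_k=u_{\beta_k}$ be
the chamber preceding the first crossing of $\beta_k^\perp$.

The map $(x_1,\dots,x_r)\mapsto z=x_1\cdots x_r$ from $\prod U_{\beta_k}$ to
$N$ is a measure preserving diffeomorphism. Indeed, by the
Campbell--Hausdorff formula it is unitriangular in exponential coordinates
ordered by height.

For $j>k$ the root $\beta_j$ is positive on both $u_k$ and $s_{\beta_k}u_k$.
So $U_{\beta_j}$ lies in the group $V$ of this pair of chambers, and
(\ref{eq:equi}) yields
$$
\zeta_{\beta_k}(z)=\zeta_{\beta_k}(x_1\cdots x_{k-1})\cdot e^{h_k}x_ke^{-h_k},
\qquad h_k=H_{u_k}(x_1\cdots x_{k-1})=H_{u_k}(z).
$$
Thus $(x_k)\mapsto(\zeta_{\beta_k})$ is a triangular diffeomorphism, with
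Jacobian
$$
\exp\sum\nolimits_k(p_{\beta_k}+2q_{\beta_k})\la\beta_k,H_{u_k}(z)\ra .
$$
By Step 2 this equals
$\exp\bigl(-\sum_\beta\delta_\beta\ell(\zeta_\beta)\bigr)$.\hfill$\square$

\smallskip

{\sc Remark.} The proof also gives projective systems of measures. Let
$D'\ni1$ be a connected subset of $D$, and let the gallery first run through
$D'$, crossing the walls of $\beta_1,\dots,\beta_k$. Then
$\zeta_{\beta_1},\dots,\zeta_{\beta_k}$ are coordinates on
$N/\bigcap_{w\in D'}N_w$. In the domain of convergence, the projection to
this space sends our measure
$\prod_{j\le r}e^{-\nu_{\beta_j}\ell(\zeta_{\beta_j})}d\zeta_{\beta_j}$ to a
multiple of the same product over $j\le k$. Deleting the last column, as in
\cite{Ner}, is a special case.\hfill$\boxtimes$

\punct{Proof of Theorem \ref{th:2}.}
Let $D$ be admissible. By Lemma \ref{l:conn} it lies in a connected
admissible set $\wt D$. By Theorem \ref{th:3},
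$$
\Phi_D(\mu)=\prod_{\beta\in R^+}\int_{\R^{p_\beta}}\int_{\R^{q_\beta}}
\bigl((1+\|X\|^2)^2+\|Y\|^2\bigr)^{-\nu_\beta/2}\,dY\,dX .
$$
We integrate first in $Y$ and then in $X$, using
$$
\int_{\R^d}(c+\|Y\|^2)^{-s}\,dY=
\pi^{d/2}c^{d/2-s}\,\frac{\Gamma(s-d/2)}{\Gamma(s)} .
$$
For $d>0$ this converges absolutely exactly when $\Re s>d/2$. We get
(\ref{eq:G}) and the domain of convergence.

Let $D$ be non-admissible. For each $w\in D$ take one vector on each edge of
$w$. These vectors form a basis of $\fra$, so $\Phi_D$ is the integral of
Lemma \ref{l:main} up to a linear change of parameters. Lemma \ref{l:hex}
provides (i) and (ii), and (iii) is automatic. Hence $\Phi_D$ is not a
$\Gamma$-product.\hfill$\square$

\punct{Proof of Theorem \ref{th:1}.}\label{ss:A}
Take $G=\mathrm{SL}(n,\K)$ and $N=\cZ_n(\K)$, with the standard inner product
on $\fra\subset\R^n$. The positive roots are $e_i-e_j$, $i<j$. We have
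$p_\beta=\kappa$, $q_\beta=0$, and $\ell=\log(1+|z_{ij}|^2)$ on
$U_{e_i-e_j}$.

Let $\eta_I$ be the projection of $\sum_{i\in I}e_i$ to $\fra$. The edges of
the chamber $w$ are spanned by the $\eta_I$, where $I$ runs over the proper
nonempty {\it initial sets} $w[p]$. For such $I$, Gram--Schmidt
orthogonalization gives
\begin{equation}\label{eq:gram}
S_I=e^{2\la\eta_I,H_w\ra}.
\end{equation}
Planes correspond to triples, sectors to orderings of a triple, and rays to
its proper nonempty subsets. So a set of chambers is admissible if and only
if its initial sets shatter no triple.

We also recall Pajor's proof \cite{Paj} of the Sauer--Shelah bound
\cite{Sau}. Let $\sh\cG$ be the number of sets shattered by a collection
$\cG$. Split $\cG$ into $\cG_0$ and $\cG_1$ according to the presence of an
element $i$. If both parts shatter $T$, then $\cG$ shatters $T$ and
$T\cup\{i\}$. Hence $\sh\cG\ge\sh\cG_0+\sh\cG_1$, and by induction
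$\sh\cG\ge|\cG|$. Moreover, equality for $\cG$ implies equality for $\cG_0$
and $\cG_1$.

\smallskip

a) Suppose that $\cF$ shatters a triple $a<b<c$. Put $\alpha=e_a-e_b$ and
$\beta=e_b-e_c$. Choose $I_1,\dots,I_6\in\cF$ with traces
$a$, $ab$, $b$, $bc$, $c$, $ac$. Let $\xi_i=\eta_{I_i}$, and let $v_i$ be a
chamber with initial set $I_i$. By (\ref{eq:gram}), Lemma \ref{l:main}
applies, and $\Phi_\cF$ is not a $\Gamma$-product. If no triple is shattered,
then $|\cF|\le\sh\cF\le1+n+n(n-1)/2$.

\smallskip

b) Now $\sh\cF=|\cF|$. This equality passes to the collections
$\{I\in\cF:J\subset I\subset J'\}$. If such a collection consists only of $J$
and $J'$, it shatters $1+|J'\setminus J|$ sets, so $|J'\setminus J|=1$. Hence
every maximal chain in $\cF$ is full, i.e., has $n+1$ members.

Let $D$ be the set of chambers whose initial sets all lie in $\cF$. It is
admissible and complete, and its initial sets exhaust $\cF$. A larger
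admissible set would violate the bound in a). So $D$ is connected by
Lemma \ref{l:conn}.

The projection of $D$ to the plane of a triple $a<b<c$ is connected and
crosses all three lines. So it consists of exactly four consecutive sectors,
and exactly one trace is missing. The sum $\delta_{ij}$ in (\ref{eq:nu})
splits into contributions of the triples containing $i$ and $j$. These can be
read from the projection:
$$
\begin{array}{c|c|ccc}
\text{missing trace}&\text{sectors}&\delta_{ab}&\delta_{ac}&\delta_{bc}\\\hline
ac&abc,\ bac,\ bca,\ cba&0&\kappa/2&0\\
b &abc,\ acb,\ cab,\ cba&0&\kappa/2&0\\
c &acb,\ abc,\ bac,\ bca&\kappa/2&0&0\\
bc&bac,\ abc,\ acb,\ cab&0&0&\kappa/2
\end{array}
$$
Thus $\delta_{ij}=\kappa t_{ij}/2$. By (\ref{eq:gram}), the factor
$S_I^{-\lambda_I}$ adds $2\lambda_I\eta_I$ to $\mu_w$ for a chamber $w\in D$
with initial set $I$. It contributes $\lambda_I$ to $\nu_{ij}$ if $j\in I$,
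$i\notin I$, and nothing otherwise. So (\ref{eq:G}) becomes
(\ref{eq:A}).\hfill$\square$

\smallskip

{\sc Remark.} Let a complete family be a union of full chains and give a
$\Gamma$-product. By a) and Lemma \ref{l:conn}, its chambers lie in a
connected admissible set $\wt D$. Along a gallery through $\wt D$ starting at
$1$, each first crossing of a wall produces a new initial set. So the initial
sets of $\wt D$ form a family as in b), and it contains the given
one.\hfill$\boxtimes$

\punct{A small family without a product formula.}\label{ss:ex}
Let $n=4$ and $\cF^\circ=\{2,23,34,14\}$, with exponents $a,b,c,d$ in this
order. The family is complete. The triples $123$, $124$, $134$, $234$ miss
the traces $13$, $24$, $4$, $3$ respectively. We show that nevertheless
$\Phi_\cF$ is not a $\Gamma$-product.

Put $h=\kappa/2$ and $a=0$, and let $b,c,d$ be large. Write the last column
as $(x,1)$ with $x\in\K^3$. Then
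$$
S_{14}=1+\operatorname{dist}(x,Z_1\K)^2,\qquad
S_{34}=S_3\bigl(1+\operatorname{dist}(x,Z_3\K)^2\bigr).
$$
In the plane of the columns $Z_1,Z_3$, take as coordinates the inner products
with the unit normals to these columns. The Jacobian is $(S_{13}/S_3)^h$. So
integration in $x$ leaves the density
$\mathrm{const}\cdot S_{23}^{-b}S_3^{h-c}S_{13}^{-h}$ on $\cZ_3(\K)$. Here
$$
S_{13}=1+|z_{23}|^2,\quad S_3=S_{13}+|z_{13}|^2,\quad
S_{23}=1+|z_{12}|^2+|z_{13}-z_{12}z_{23}|^2 .
$$
The substitution
$$
z_{23}=y,\qquad z_{13}=\sqrt{1+|y|^2}\,v,\qquad
z_{12}=\frac{v\bar y+\sqrt{1+|v|^2}\,u}{\sqrt{1+|y|^2}}
$$
turns this measure into a multiple of
$$(1+|u|^2)^{-b}(1+|v|^2)^{2h-b-c}(1+|y|^2)^{-c}\,du\,dv\,dy .$$
For the normalized density $(1+|u|^2)^{-\nu}$, the mean of $|u|^2$ is
$h/(\nu-h-1)$, and the mean of $(1+|u|^2)^{-1}$ is $1-h/\nu$. Averaging
$S_2=1+|z_{12}|^2$, we find
$$
\frac{\Phi_\cF(-1,b,c,d)}{\Phi_\cF(0,b,c,d)}=
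\frac{c(b-1)(b+c-3h-1)+h^3}{c(b-h-1)(b+c-3h-1)} .
$$
For a $\Gamma$-product, the zeros of this ratio would lie on a locally finite
union of hyperplanes. But the cubic $c(b-1)(b+c-3h-1)=-h^3$ contains no line,
since each of its three factors would have to be constant on such a line.

\end{document}
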